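\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,times}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\scri}{\mathscr I^+}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Thermodynamics of BMS-transformed Kerr black holes}

\vspace{1cm}

\begin{minipage}{.9\textwidth}
\textsc{Abstract}. The thermodynamics of Kerr black holes is derived in an
arbitrary BMS frame and for arbitrary perturbations. With rotation, no function
of the BMS charges can serve as the fundamental relation. An explicit functional
of the Bondi mass and angular momentum aspects does: its differential is the
horizon generator, including the chemical potentials for supermomenta, and at
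fixed four-momentum and BMS spin it is maximized precisely by the Kerr aspects.
The Massieu function is obtained in closed form.
\end{minipage}
\end{center}

\vspace{.8cm}

The entropy of a boosted Schwarzschild black hole is a function of its
four-momentum. Barnich~\cite{B} has shown that
\begin{equation}\label{old}
S=4\pi P^aP_a,\qquad \delta S=\beta^a\delta P_a,\qquad
\Phi=-\frac{\beta^a\beta_a}{16\pi},
\end{equation}
where $\Phi$ is the Massieu function, and has proposed the extension to
$\mathrm{BMS}_4$-transformed Kerr black holes as an open problem. We solve this
problem here, for variations that need not stay within the Kerr family.

The first law of black hole mechanics~\cite{BCH} is known to hold for
non-stationary perturbations~\cite{IW}, also in terms of Bondi energy and
angular momentum~\cite{RS}. In a general BMS frame the horizon generator has a
supertranslation component, so that all supermomenta enter. Thermodynamics
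requires more than such an identity, namely a single function of the state whose
differential it is. Equation~\eqref{old} suggests looking for a Casimir function
of the BMS charges. We show that this fails as soon as the black hole rotates.

The way out uses two Casimirs of the larger, generalized BMS
algebra~\cite{CL}. Freidel, Moosavian and Pranzetti~\cite{FMP} have constructed
such Casimirs through a fluid analogy and have evaluated them for Kerr. The
invariants are theirs. What is new here, to our knowledge, is that two of them
integrate the first law in every BMS frame and in every direction of the space
of Bondi data, that the first law singles out this pair within a natural class,
and that the resulting entropy obeys a sharp nonlinear maximum principle. Even
without rotation this improves on~\eqref{old}: in Robinson-Trautman spacetimes
the new entropy gives the area of the final horizon exactly, while $4\pi P^2$
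overestimates it.

\head{BMS-transformed Kerr black holes}

We set $G=1=c$ and follow the Bondi gauge conventions of~\cite{BT}, without
logarithmic terms. The unit sphere has metric $\gamma_{AB}$, covariant
derivative $D_A$ and area form $\epsilon$, and
$\av F=\frac1{4\pi}\int F\epsilon$. All fields on it are smooth. The data
$m,C_{AB},N_A$ appear in the metric as
\begin{equation}
\begin{split}
&g_{uu}=-1+\frac{2m}{r}+\dots,\qquad g_{AB}=r^2\gamma_{AB}+rC_{AB}+\dots,\\
&g_{uA}=\frac12D^BC_{AB}+\frac{2}{3r}\Big(N_A+\frac14C_{AB}D_CC^{BC}\Big)+\dots .
\end{split}
\end{equation}
They are evaluated at $u=0$, which by a choice of frame can be any cut of
$\scri$. An element $(T,Y)\in\mathfrak{bms}_4$ consists of a function $T$ and a
conformal Killing vector $Y$. It acts on $\scri$ as
$(T+\frac12u\psi)\partial_u+Y^A\partial_A$, with $\psi=D_AY^A$. Translations are
$T=b_aq^a$, where $q^a=(1,n^i)$ and $n^i$ is the unit radial vector. Timelike
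four-vectors have positive square.

Consider a Kerr black hole with $0\le J<M^2$, horizon area $\cA$, surface
gravity $\kappa>0$ and angular velocity $\Omega$. With
$\eta=\sqrt{1-J^2/M^4}$, the standard relations~\cite{BCH} read
\begin{equation}\label{kerr}
\begin{split}
&S_K(M,J)=\frac{\cA}{4}=2\pi M^2(1+\eta),\qquad dS_K=\beta_0\,dM-\vartheta\,dJ,\\
&\beta_0=\frac{2\pi}{\kappa}=4\pi M\,\frac{1+\eta}{\eta},\qquad
\vartheta=\beta_0\Omega=\frac{2\pi J}{M^2\eta}.
\end{split}
\end{equation}
There is a smooth Bondi frame $(\bar u,\theta,\phi)$, the canonical
frame~\cite{CJK,FN}, in which the horizon generator is
$\xi=\partial_{\bar u}+\Omega\partial_\phi$ and
\begin{equation}\label{can}
m=M,\qquad C_{AB}=0,\qquad N_Adx^A=-3J\sin^2\theta\,d\phi .
\end{equation}

Any other Bondi frame $(u,x^A)$ is related to this one on $\scri$ by
\begin{equation}\label{frame}
\bar u=\alpha+w^{-1}u,\qquad(\theta,\phi)=g(x).
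\end{equation}
Here $\alpha$ is an arbitrary function on the sphere, $g$ is a fractional linear
transformation, and its conformal factor $w$ satisfies
\begin{equation}\label{w}
\sin\theta\,d\theta\wedge d\phi=w^{-2}\epsilon,\qquad w=U_aq^a,\qquad
U^aU_a=1,\qquad \av{w^{-2}}=1,
\end{equation}
with $U^a$ future directed. From now on $\theta,\phi$ are regarded as functions
of $x$, and $\partial_\phi$ as the corresponding conformal Killing vector.

Since $u=w(\bar u-\alpha)$, the two Killing vectors of Kerr correspond to the
elements $(w,0)$ and $(-w\,\partial_\phi\alpha,\partial_\phi)$ of
$\mathfrak{bms}_4$. Following Souriau~\cite{So}, we view the inverse temperature
as an element of the symmetry algebra,
\begin{equation}\label{beta}
\beta=\frac{2\pi}{\kappa}\,\xi
=\big(w\,(\beta_0-\vartheta\,\partial_\phi\alpha),\ \vartheta\,\partial_\phi\big).
\end{equation}

\head{Bondi mass and angular momentum aspects, $\mathrm{BMS}_4$ charges}

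With $C^2=C_{AB}C^{AB}$, the charges on the cut are~\cite[Eq.~(3.2)]{BT}
\begin{equation}\label{Q0}
Q_{T,Y}=\Big\langle Tm+\frac12Y^A\Big(N_A+\frac1{32}\partial_AC^2\Big)\Big\rangle .
\end{equation}
In particular $P^a=\av{mq^a}$. We need a representative of the angular momentum
aspect that gives these charges on every cut and transforms simply. Let
$C^{\rm e}_{AB}$ be the electric part of the shear, that is, its projection on
the trace-free tensors $(D_AD_Bf)^{\rm TF}$. Define
\begin{equation}\label{j}
j_A=\frac12\Big(N_A+\frac1{32}\partial_AC^2+B_A(C^{\rm e})\Big),\qquad
B_A(C)=\frac14C_{AB}D_CC^{BC}+\frac1{16}\partial_AC^2 .
\end{equation}
For electric shear, $2j_A$ is the angular momentum aspect of~\cite{FN}. It has
three properties.

\smallskip
(i) {\it On every cut,}
\begin{equation}\label{Q}
Q_{T,Y}=\av{Tm+Y^Aj_A}.
\end{equation}
This rests on the known fact that $\av{Y^AB_A(C^{\rm e})}=0$
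(cf.~\cite{CKWWY}), of which we give a short proof. Write the metric of the
sphere as $2P_\circ^{-2}d\zeta d\bar\zeta$ with
$P_\circ=(1+|\zeta|^2)/\sqrt2$, and set $\sigma=P_\circ C_{\zeta\zeta}$. Then
\begin{equation}\label{B}
B_\zeta=\tfrac18P_\circ^2\,(3\sigma\,\partial\bar\sigma+\bar\sigma\,\partial\sigma).
\end{equation}
Electric shear has the form $\sigma=\partial^2a$, with $a$ real and of conformal
weights $(-\frac12,-\frac12)$. The holomorphic vector $y=Y^\zeta$ acts on $a$ as
$y\cdot a=y\partial a-\frac12(\partial y)a$. An integration by parts gives
\begin{equation}
\int d^2\zeta\;y\,(3\sigma\partial\bar\sigma+\bar\sigma\partial\sigma)
=2\int d^2\zeta\;\sigma\Big(y\partial\bar\sigma-\frac12(\partial y)\bar\sigma\Big)
=2\int d^2\zeta\;\partial^2a\;\bar\partial^2(y\cdot a).
\end{equation}
The bilinear form $\int d^2\zeta\,\partial^2a\,\bar\partial^2a'$ is symmetric and
Lorentz invariant. It therefore vanishes for $a'=y\cdot a$.

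\smallskip
(ii) {\it Under Lorentz transformations that preserve the cut, with or without
news,}
\begin{equation}\label{lor}
\delta_Ym=Y^A\partial_Am+\tfrac32\psi m,\qquad \delta_Yj=\mathcal L_Yj+\psi j .
\end{equation}
For $m$ and for $N_A+\frac1{32}\partial_AC^2$, this is Eqs.~(2.18), (2.21) and
(2.22) of~\cite{BT} at $u=0=T$. The electric and magnetic parts of the shear
transform separately. Finally, $\sigma$ has weights $(\frac32,-\frac12)$, so
that the terms in $\partial^2y$ cancel in the variation of~\eqref{B}.

\smallskip
(iii) {\it When the news vanishes and the shear is electric, supertranslations
act as}
\begin{equation}\label{st}
m\to m,\qquad j\to j+\tfrac12T\,dm+\tfrac32m\,dT .
\end{equation}
Indeed, $D^BC_{AB}$ is then a gradient. The same equations of~\cite{BT},
together with the evolution equations (2.8) and (2.9) there, reduce to
$\delta_Tm=0$, $\delta_TC_{AB}=-2(D_AD_BT)^{\rm TF}$ and
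\begin{equation}
\delta_TN_A=T\partial_Am+3m\,\partial_AT
-\delta_T\Big(\frac14C_{AB}D_CC^{BC}+\frac3{32}\partial_AC^2\Big).
\end{equation}
Since $m$ is invariant, this integrates to~\eqref{st}.

\smallskip
We call a pair $(m,j)$ with $m>0$ a {\it state}. On states, we take~\eqref{lor}
and~\eqref{st} as the action of the BMS group. This induces the coadjoint action
on the charges~\cite{BR}. Applying it to~\eqref{can} gives the aspects of Kerr in
the frame~\eqref{frame},
\begin{equation}\label{data}
m=Mw^{-3},\qquad j=\tfrac32\,w^{-2}\big(M\,d\alpha-J\sin^2\theta\,d\phi\big).
\end{equation}
Their charges satisfy $P^a=MU^a$ and, by~\eqref{w},
\begin{equation}\label{Qbeta}
Q_\beta=\beta_0M-\vartheta J .
\end{equation}

For a general state, $P^a$ is future timelike. Under~\eqref{st}, the Lorentz
charges change by
\begin{equation}\label{shift}
\Delta Q_{0,Y}=-\av{T\,\delta_Ym}.
\end{equation}
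Let $\mathfrak l_m=\{Y:\delta_Ym=0\}$ be the little algebra. It fixes $P^a$, so
it is a subalgebra of the rotations in the rest frame, of dimension $0$, $1$ or
$3$. The shifts~\eqref{shift} form a subspace of the dual of the Lorentz
algebra, and the annihilator of this subspace is $\mathfrak l_m$. Hence, {\it
supertranslations can change the Lorentz charges in any way that preserves their
restriction to $\mathfrak l_m$.}

Let $s$ be the norm of this restriction, with generators of period $2\pi$ taken
to have unit norm, and let $s=0$ if $\mathfrak l_m=0$. This {\it BMS spin} is the
classical counterpart of the little group label of~\cite{Mc}. It is the smallest
Pauli-Lubanski spin that can be reached by supertranslations. For
\eqref{data}, it is equal to $J$.

\head{Obstruction to a fundamental relation in terms of charges}

On the family~\eqref{data}, one has $\cA/4=S_K(\sqrt{P^2},s)$, which is the
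direct analogue of~\eqref{old}. There are two reasons why no such formula
extends to a fundamental relation around this family. In what follows, the
variation $\delta Q_\beta$ is taken at fixed $\beta$.

\smallskip
(a) {\it No continuous, supertranslation invariant function of the BMS charges
equals $\cA/4$ on the Kerr family.}

Let $F(m,L)$ be such a function, where $L$ denotes the six Lorentz charges. For
small $t\neq0$, the aspect $m_t=M(1+t\,n^1n^2)$ is at rest and has no continuous
rotational symmetry. Thus $\mathfrak l_{m_t}=0$, and $F(m_t,L)=F(m_t,0)$ for all
$L$. The limit $t\to0$ gives $F(M,L)=F(M,0)$, whereas $S_K$ depends on $J$.

\smallskip
(b) {\it No differentiable function $F$ of the BMS charges, invariant or not,
satisfies $\delta F=\delta Q_\beta$ for all variations of the aspects at all
states~\eqref{data}.}

Take $J>0$, $w=1$ and a non-axisymmetric $\alpha$ made of harmonics with
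$\ell\ge2$. By~\eqref{shift}, the charges change by
$-\frac32M\av{\alpha\psi}=0$, so that they are the same as for $\alpha=0$. For
the variation $\delta m=\partial_\phi\alpha$, $\delta j=0$, the two black holes
then have the same $\delta F$. By~\eqref{beta}, their values of $\delta Q_\beta$
differ by $\vartheta\av{(\partial_\phi\alpha)^2}\neq0$.

\head{Fundamental relation, chemical potentials and first law}

The entropy must therefore depend on more of $j$ than its six Lorentz moments.
Following~\cite{FMP}, introduce a density $\rho$, a momentum one-form $p$ and a
vorticity $v$ by
\begin{equation}
\rho=m^{2/3},\qquad p=\rho^{-1}j,\qquad dp=v\,\rho\,\epsilon .
\end{equation}
By~\eqref{lor}, $\rho\epsilon$ and $p$ transform as differential forms.
Under~\eqref{st}, $p$ changes by the exact form $\frac32d(m^{1/3}T)$. The total
density and the enstrophy,
\begin{equation}
R=\av{\rho},\qquad Z=\av{\rho v^2},
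\end{equation}
are thus BMS invariant. They are even invariant under all diffeomorphisms of the
sphere. We define
\begin{equation}\label{S}
\boxed{\;S[m,j]=2\pi\Big(\cM^2+\sqrt{\cM^4-\cJ^2}\Big),\qquad
\cM^2=R^3,\qquad \cJ^2=\tfrac13R^3Z\;}
\end{equation}
on the open set of states with $\cJ<\cM^2$, that is, $Z<3R^3$. It is a smooth
function of $R$ and $Z$, including at $Z=0$. By (ii), it depends only on the cut
and not on the Bondi frame adapted to the cut. By (iii), it is the same for all
cuts of a non-radiative region with electric shear.

The main result is the following. {\it At every BMS-transformed non-extremal
Kerr black hole, $S=\cA/4$ and, for arbitrary $\delta m$ and $\delta j$,}
\begin{equation}\label{first}
\boxed{\;\delta S=\delta Q_\beta
=\big\langle w\,(\beta_0-\vartheta\,\partial_\phi\alpha)\,\delta m
+\vartheta\,\delta j(\partial_\phi)\big\rangle\;}
\end{equation}

To prove this, we first vary $S$ at a general state. Let $X$ be the vector field
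such that $dv\wedge\lambda=\lambda(X)\rho\epsilon$ for all one-forms $\lambda$.
From $d\delta p=(\rho\,\delta v+v\,\delta\rho)\epsilon$ and
$\rho\,\delta p=\delta j-p\,\delta\rho$, one finds
\begin{equation}\label{dZ}
\delta Z=\frac1{4\pi}\int\big(2v\,d\delta p-v^2\delta\rho\,\epsilon\big)
=\big\langle\big(2p(X)-v^2\big)\delta\rho-2\,\delta j(X)\big\rangle .
\end{equation}
With $\delta\rho=\frac23m^{-1/3}\delta m$, and with $S_R,S_Z$ the partial
derivatives of $S$, it follows that
$\delta S=\av{\mathsf T\,\delta m+\delta j(\mathsf Y)}$, where the chemical
potentials are
\begin{equation}\label{pot}
\mathsf T=\tfrac23m^{-1/3}\Big(S_R+\big(2p(X)-v^2\big)S_Z\Big),\qquad
\mathsf Y=-2S_ZX .
\end{equation}

For the aspects~\eqref{data}, Eq.~\eqref{w} gives
\begin{equation}\label{fluid}
\begin{split}
&\rho\epsilon=M^{2/3}\sin\theta\,d\theta\wedge d\phi,\qquad
p=\tfrac32M^{-2/3}\big(M\,d\alpha-J\sin^2\theta\,d\phi\big),\\
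&v=-3JM^{-4/3}\cos\theta,\qquad X=3JM^{-2}\partial_\phi .
\end{split}
\end{equation}
Hence $R=M^{2/3}$ and $Z=3J^2/M^2$, as found in~\cite{FMP}. This means that
$\cM=M$, $\cJ=J$ and $S=\cA/4$. In the combination that enters $\mathsf T$, the
terms in $\sin^2\theta$ and $\cos^2\theta$ add up to a constant,
\begin{equation}\label{const}
2p(X)-v^2=9JM^{-5/3}\,\partial_\phi\alpha-9J^2M^{-8/3}.
\end{equation}
Differentiating the identity $S(M^{2/3},3J^2/M^2)=S_K(M,J)$ and
using~\eqref{kerr} gives
\begin{equation}\label{chain}
\tfrac23M^{-1/3}S_R-6J^2M^{-3}S_Z=\beta_0,\qquad 6JM^{-2}S_Z=-\vartheta .
\end{equation}
Inserting~\eqref{fluid}--\eqref{chain} and $m^{-1/3}=wM^{-1/3}$
into~\eqref{pot} yields
$\mathsf T=w(\beta_0-\vartheta\,\partial_\phi\alpha)$ and
$\mathsf Y=\vartheta\,\partial_\phi$. This is~\eqref{beta}, which
proves~\eqref{first}. For $J=0$, it reduces to $\delta S=8\pi P^a\delta P_a$.

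Other moments of the vorticity also encode $J$ on the Kerr family, but they do
not give the first law. {\it Let $Z_h=\av{\rho\,h(v)}$ with $h$ smooth. If a
differentiable function $F(R,Z_h)$ equals $\cA/4$ and satisfies~\eqref{first} on
the Kerr family, then $h$ is quadratic and $F=S$ wherever $\cJ<\cM^2$.}

Indeed, at fixed $m$ the computation~\eqref{dZ} gives
$\delta Z_h=-\av{h''(v)\,\delta j(X)}$. The first law then requires
$-(\partial F/\partial Z_h)\,h''(v)X=\vartheta\,\partial_\phi$. For $J>0$, this
forces $h''$ to be a nonzero constant on the interval $|v|\le3JM^{-4/3}$. These
intervals exhaust the real line, so $h=h_2v^2+h_1v+h_0$ with $h_2\neq0$. Since
$\av{\rho v}=0$, one has $Z_h=h_2Z+h_0R$. The Kerr family covers the whole
region $0\le Z<3R^3$, so that $F$ is fixed there by its values on this family.

\head{Maximum entropy principle}

Equation~\eqref{first} is a stationarity condition. It has the following
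nonlinear counterpart. {\it For every state with $\cJ<\cM^2$,}
\begin{equation}\label{max}
\boxed{\;S[m,j]\;\le\;S_K(\cM,s)\;\le\;S_K\big(\sqrt{P^2},s\big)\;}
\end{equation}
{\it The middle term is the maximum of $S$ over all states with the same BMS
charges. The two outer terms are equal if and only if $(m,j)$ are the
aspects~\eqref{data} of a BMS-transformed Kerr black hole.}

The function $S_K$ is strictly increasing in $M$ and strictly decreasing in $J$.
It is therefore enough to bound $\cM$ from above and $\cJ$ from below.

For the first bound, take $w=U_aq^a$ with $U^a=P^a/\sqrt{P^2}$. H\"older's
inequality gives
\begin{equation}\label{holder}
R=\av{(mw)^{2/3}w^{-2/3}}\le\av{mw}^{2/3}\av{w^{-2}}^{1/3}=(P^2)^{1/3}.
\end{equation}
Thus $\cM^2\le P^2$, with equality if and only if $m$ is proportional to
$w^{-3}$. This step is familiar from Robinson-Trautman spacetimes, where it is
due to Singleton (see~\cite{CLun}).

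For the second bound, we show that the minimum of $\cJ$ at fixed BMS charges is
$s$, a statement reminiscent of minimum enstrophy flows~\cite{BH}. If
$\mathfrak l_m=0$, a supertranslation of $j=0$ has any prescribed Lorentz charges
and has $\cJ=0=s$.

Otherwise, go to the rest frame and choose the axis so that
$\partial_\phi\in\mathfrak l_m$ and $Q_{0,\partial_\phi}=-s$. Then $\rho$ is
axisymmetric, while $j$ need not be. There is a smooth function $z$ of
$\cos\theta$, running from $-1$ to $1$, such that
$\rho\epsilon=R\,dz\wedge d\phi$. It satisfies $\av{\rho z^2}=R/3$, and
\begin{equation}
s=-\frac{R}{4\pi}\int dz\wedge p=\frac{R}{4\pi}\int z\,dp=R\,\av{\rho zv}.
\end{equation}
Expanding the square on the right hand side then verifies the identity
\begin{equation}\label{square}
\cJ^2-s^2=\frac{R^3}{3}\Big\langle\rho\,\Big(v-\frac{3s}{R^2}\,z\Big)^2\Big\rangle\ \ge\ 0 .
\end{equation}
The square vanishes for the smooth one-form
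$p_*=-\frac{3s}{2R}(1-z^2)\,d\phi$, for which $Q_{0,\partial_\phi}=-s$. If
$\mathfrak l_m$ is three-dimensional, $m$ is constant and the other two rotation
charges vanish both for $j$ and for $\rho p_*$. In either case, $j$ and
$\rho p_*$ have the same charges on $\mathfrak l_m$. A supertranslation of
$\rho p_*$ then matches the remaining Lorentz charges without changing $\cJ$, so
the minimum is attained.

Finally, suppose that the outer terms in~\eqref{max} are equal. Then
\eqref{holder} is saturated, so that $m=M$ is constant in the rest frame and
$z=-\cos\theta$. By~\eqref{square}, $v$ is the Kerr vorticity~\eqref{fluid} with
$J=s$. Hence $p-p_*$ is closed, and therefore exact, which gives~\eqref{data}.
The converse holds because $\cM=M=\sqrt{P^2}$ and $\cJ=J=s$ for Kerr.

Note that $s$ cannot be replaced by the Pauli-Lubanski spin in~\eqref{max}.
Supertranslations of the states $(m_t,0)$ used in (a) have arbitrary angular
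momentum, while their entropy tends to $4\pi P^2$ as $t\to0$.

\head{Massieu function}

We now characterize the inverse temperatures intrinsically. {\it An element
$(T,Y)\in\mathfrak{bms}_4$ is of the form~\eqref{beta} if and only if
\begin{enumerate}
\item $Y=\vartheta Y_0$, with $\vartheta\ge0$ and $Y_0$ Lorentz conjugate to a
rotation of period $2\pi$;
\item the average of the supertranslation $T$ over the circle group generated by
$Y_0$ is a future timelike translation $b_aq^a$. For $\vartheta=0$, the average
is understood to be $T$ itself.
\end{enumerate}}

The circle group of $\partial_\phi$ acts on $T/w$ as on a scalar. The
element~\eqref{beta} thus satisfies both conditions, with $b^a=\beta_0U^a$.
Conversely, define $\beta_0$ and $U^a$ by this relation.
Inverting~\eqref{kerr} gives a unique non-extremal pair
\begin{equation}\label{inv}
M=\frac{\beta_0}{2\big(2\pi+\sqrt{4\pi^2+\vartheta^2}\big)},\qquad
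J=\frac{\vartheta M^2}{\sqrt{4\pi^2+\vartheta^2}} .
\end{equation}
For $\vartheta=0$ this completes the argument, with $\alpha$ arbitrary. For
$\vartheta>0$, the average is invariant under $Y_0$. So $Y_0$ fixes $U^a$ and is
a rotation $\partial_\phi$ of the rest frame. The function $f=\beta_0-T/w$ has
zero average over $\phi$, and
\begin{equation}
\alpha(\theta,\phi)=\frac1{2\pi\vartheta}\int_0^{2\pi}dt\;t\,f(\theta,\phi+t)
\end{equation}
is a smooth solution of $\vartheta\,\partial_\phi\alpha=f$. It is unique up to
axisymmetric supertranslations, which are thus zero modes at fixed $\beta$.

By~\eqref{kerr}, $S+\vartheta J=\frac12\beta_0M$. Together with~\eqref{Qbeta}
and~\eqref{inv}, this gives for the Legendre transform $\Phi=S-Q_\beta$
\begin{equation}\label{Phi}
\boxed{\;\Phi(\beta)=-\frac{b^ab_a}{4\big(2\pi+\sqrt{4\pi^2+\vartheta^2}\big)}\;}
\end{equation}
and $\delta\Phi=-Q_{\delta\beta}$ along the family, on account of~\eqref{first}.
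In the canonical frame, $-\Phi$ is the Euclidean action $\frac12\beta_0M$
of~\cite{GH}. For $\vartheta=0$, one recovers the last relation
in~\eqref{old}.

\head{Geometrical derivation of the first law}

It remains to relate $\delta S$ to the horizon of the perturbed spacetime. Let
$\delta g$ be any solution of the linearized vacuum equations around a
BMS-transformed Kerr black hole. We assume that it is smooth near a hypersurface
that joins the bifurcation surface $\mathcal B$ to the cut, and that it preserves
the Bondi expansion there. It may be non-stationary and non-axisymmetric, and it
may carry news and magnetic shear.

We use two results on the surface charge two-form $k_\xi[\delta g]$, whose
definitions in~\cite{IW} and~\cite{BT} agree when $\xi$ is a Killing vector.
First~\cite{IW}, this form is closed, and
$\int_{\mathcal B}k_\xi=\kappa\,\delta\cA/8\pi$ for the horizon generator, where
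$\cA$ is the area of $\mathcal B$. Second~\cite[Eqs.~(3.1)--(3.3)]{BT}, for the
vector associated with $(T,Y)$,
\begin{equation}
\lim_{r\to\infty}\int_{u=0}k_\xi[\delta g]
=\delta Q_{T,Y}+\tfrac18\av{T\,\partial_uC_{AB}\,\delta C^{AB}} .
\end{equation}
The last term vanishes because the background has no news. Stokes' theorem,
\eqref{beta} and~\eqref{Q} give $\delta\cA/4=\delta Q_\beta$. With~\eqref{first},
\begin{equation}\label{area}
\boxed{\;\delta S[m,j]=\frac{\delta\cA}{4}\;}
\end{equation}
on every cut for which the assumptions hold.

For $w=1$, with $E=P^0$ and $J_z=-Q_{0,\partial_\phi}$, the first law becomes
\begin{equation}
\frac{\kappa}{8\pi}\,\delta\cA=\delta E-\Omega\,\delta J_z
-\Omega\,\av{\partial_\phi\alpha\;\delta m}.
\end{equation}
The last term is the work done on the supermomenta. The linearized mass loss
equation is $\partial_u\delta m=\frac14D_AD_B\partial_u\delta C^{AB}$. Between
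two cuts, the work term therefore changes by an amount fixed by the memory
$\Delta\delta C_{AB}$, and this compensates the change in
$\Omega\,\delta J_z$.

\head{Robinson-Trautman black holes}

For $j=0$, the relation between $S$ and a horizon area can be tested beyond
perturbation theory. The vacuum Robinson-Trautman metrics are
\begin{equation}
ds^2=-\Big(K-2r\,\partial_\tau\ln H-\frac{2M}{r}\Big)d\tau^2-2\,d\tau dr
+r^2H^{-2}\gamma_{AB}dx^Adx^B,
\end{equation}
where $K$ is the Gaussian curvature of $H^{-2}\gamma_{AB}$ and $M>0$. The field
equation conserves $\av{H^{-2}}$, which we normalize to $1$. For any smooth
initial $H>0$, the solution exists for all later $\tau$ and converges to the
Schwarzschild black hole of mass $M$~\cite{Ch}.

The hypersurfaces of constant $\tau$ are null and shear-free, with
$\Psi_0=0=\Psi_1$ and $\Psi_2=-M/r^3$. In a Bondi frame adapted to one of them,
the radial coordinate is $r/H$ to leading order. On the corresponding cut one
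thus has $C_{AB}=0$, $j=0$ and $m=MH^{-3}$. Every positive mass aspect arises in
this way, by taking $M=\cM$ and $H=(M/m)^{1/3}$. On all these cuts,
\begin{equation}
S[m,0]=4\pi\av{m^{2/3}}^3=4\pi M^2 ,
\end{equation}
which is exactly a quarter of the area of the final horizon, however much energy
remains to be radiated. By~\eqref{holder}, $4\pi P^2$ is strictly larger unless
the solution is already Schwarzschild.

\head{Outlook}

The functional~\eqref{S} requires a positive mass aspect. We have identified it
with a horizon area to first order around Kerr, and exactly on the
Robinson-Trautman cuts. We do not claim such an identification in general. In
particular, \eqref{max} is an inequality on Bondi data and not a Penrose
inequality, and we have not shown that $S$ is monotonic along $\scri$. A natural
next step is to compare the second variation of $S$ with that of the area.

The computation~\eqref{fluid}--\eqref{chain} does not use that $g$ is conformal,
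only that $w^{-2}$ is its Jacobian. As an identity on the aspects,
\eqref{first} therefore holds on the entire generalized BMS orbit of Kerr.
Extending~\eqref{area} to this orbit would require surface charges for a varying
metric on the sphere.

\end{document}
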